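\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spt}{spt}

\title{A Short Proof of the Mountain-pass Theorem in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of J.~Yao's theorem that between two ordered, strictly stable minimal hypersurfaces of hyperbolic space with a common ideal boundary there lies a third one. The third hypersurface is a limit of solutions of the Allen--Cahn equation on large balls. The maximum principle locates these solutions and one integration by parts controls their energy, so no min-max theory for a renormalized area is needed.
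\end{abstract}
\maketitle

\section{Introduction}
Fix $n\geq2$ and view hyperbolic space $\HH$ as the half-space $\{(x,y)\in\R^n\times\R: y>0\}$ with the metric $y^{-2}(|dx|^2+dy^2)$. Its ideal boundary is the sphere $\partial_\infty\HH=\{y=0\}\cup\{\infty\}$.

The asymptotic Plateau problem asks for minimal hypersurfaces of $\HH$ with a given ideal boundary $M$. Anderson \cite{And82} found area-minimizing solutions, and their regularity at infinity was studied by Hardt--Lin \cite{HL87}, Lin \cite{Lin89}, Tonegawa \cite{Ton96} and Han--Jiang \cite{HJ23}. This paper concerns solutions of saddle type.

A minimal hypersurface $\Gamma$ with second fundamental form $A$ has the Jacobi operator $L=\Delta_\Gamma+|A|^2-n$ and the second variation
\[
Q(f)=\int_\Gamma|\nabla f|^2+(n-|A|^2)f^2 .
\]
We call $\Gamma$ \emph{strictly stable} if $Q(f)>0$ for every nonzero $f\in H^1(\Gamma)$. Our purpose is to reprove the following theorem of Yao \cite[Theorem 1.1]{Yao22}, where it is stated for $k\geq4$. The remaining terms are defined in Section \ref{sec:background}.

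\begin{thm}\label{main}
Let $n\geq2$, $k\geq3$ and $\alpha\in(0,1)$, and let $M$ be a closed $C^{k,\alpha}$ hypersurface of $\partial_\infty\HH$. Let $\Gamma_-\preceq\Gamma_+$ be distinct strictly stable minimal hypersurfaces, both $C^{k,\alpha}$-asymptotic to $M$. Then some minimal hypersurface $\Gamma_0\neq\Gamma_\pm$ is $C^{k,\alpha}$-asymptotic to $M$ and satisfies $\Gamma_-\preceq\Gamma_0\preceq\Gamma_+$. It is smooth and embedded outside a compact set of Hausdorff dimension at most $n-7$, which is empty if $n\leq6$.
\end{thm}

\begin{rem}
In \cite{Yao22} strict stability is defined with compactly supported $f$, but it is applied to Jacobi fields that decay at infinity (see the proof of Proposition 4.1 there). Our definition is the one that is used, and this reading is forced. By unique continuation, $Q$ is positive on $C_c^\infty(\Gamma)\setminus\{0\}$ as soon as $\Gamma$ is stable, and the theorem is false for hypersurfaces that are merely stable. Indeed, two round circles in $\partial_\infty\mathbb{H}^3$ at the critical distance bound only a pair of planes and a single stable catenoid \cite{LR85, Wan12}.
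\end{rem}

The only earlier proof we know is Yao's. It adapts the work of Bernstein--Wang \cite{BW22} on self-expanders; compact versions of the theorem are due to De Lellis--Ramic \cite{DLR18} and Montezuma \cite{Mon20}. Since all the hypersurfaces have infinite area, Yao develops a min-max theory for the area relative to $\Gamma_-$. This requires estimates from a companion paper, a weighted function space and its dual, a pull-tight along vector fields of non-compact support, a lower bound for the min-max value, almost minimizing sequences, and the Fredholm theory of uniformly degenerate operators.

We use none of these. Following Guaraco \cite{Gua18}, we replace area by the Allen--Cahn energy, and we solve Dirichlet problems on large balls. The proof rests on three observations.
\begin{enumerate}
\item Strict stability gives barriers at a \emph{fixed hyperbolic distance} from $\Gamma_\pm$. A solution that crosses both inner barriers cannot converge to $\Gamma_-$ or $\Gamma_+$, so we need no lower bound on its energy.
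\item The path used to find such a solution need not reach $\Gamma_+$. It only has to pass the inner barrier of $\Gamma_+$, and near infinity $\Gamma_-$ has already done so. Hence the path moves $\Gamma_-$ only inside a fixed ball, and its energy cost is bounded.
\item One integration by parts turns this bound into the finiteness of a nonnegative excess measure. A finite measure is small near infinity, so Allard's theorem applies there.
\end{enumerate}
Besides standard elliptic and varifold theory, we quote only the interior regularity of Allen--Cahn interfaces (Theorem \ref{AC}). This is a deep result, resting on \cite{Wic14}. However, it is local, and it says nothing about the existence of solutions, their position, or their behavior at infinity. It takes the place of the interior regularity theory of \cite{DLT13, SS81} quoted in \cite{Yao22}. We do not revisit the application to isotopies in \cite[Theorem 1.2]{Yao22}.

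Several ingredients are borrowed. Mean-convex barriers, and the use of the normal of $\Gamma_-$ as an approximate calibration, appear in \cite{BW22, Yao22}. Rescaling at the ideal boundary goes back to \cite{HL87}. Allen--Cahn barriers near a strictly stable hypersurface are built in \cite{GMN19, Bel20}, and the equation was studied on $\HH$ in \cite{PP11, MS14}. Proposition \ref{three} is a variant of Amann's three solutions theorem \cite{Ama76}, whose variational forms are developed in \cite{Hof82, LW00, LS01}. We prove it by the method of invariant sets used in these papers, and we bound the index by adapting an argument for minimal hypersurfaces of least area \cite{MN12, MR17}.

Section \ref{sec:background} fixes notation and states the quoted results. Section \ref{sec:barriers} constructs the barriers. Section \ref{sec:minmax} contains the mountain-pass argument on a ball, and Section \ref{sec:proof} proves Theorem \ref{main}. Appendix \ref{app} improves $C^1$ regularity at the ideal boundary to $C^{k,\alpha}$. In \cite{Yao22} this last step is quoted from \cite{Lin89, Ton96}; we include a proof that treats all $n$ and $k$ together.

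\section{Background and Notation}\label{sec:background}

\subsection{Basic notions}
After an isometry we may assume $M\subset\{y=0\}$. Distances, balls, volumes and derivatives are hyperbolic, except when we work with graphs in the coordinates $(x,y)$. The closure of $G$ in $\HH$ is $\cl(G)$. For an open set $G$ with smooth boundary, $d_G$ is the signed distance to $\partial G$, \emph{positive in} $G$. The mean curvature of $\partial G$ is the divergence of its outward unit normal, so it equals $-\Delta d_G$.

A hypersurface $\Gamma$ is \emph{$C^{k,\alpha}$-asymptotic} to $M$ if its closure in $\HH\cup\partial_\infty\HH$ is $\Gamma\cup M$, and near $M$ this closure is a $C^{k,\alpha}$ hypersurface with boundary $M$. We write $\Gamma_1\preceq\Gamma_2$ if $\Gamma_i=\partial U_i$ for open sets $U_1\subset U_2$, where $U_i$ lies on exactly one side of $\Gamma_i$ near each regular point. From now on $\Gamma_\pm=\partial U_\pm$ are as in Theorem \ref{main}, and
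\[
d_\pm=d_{U_\pm},\qquad \Omega=\cl(U_+)\setminus U_- .
\]
The set $\Omega$ is closed and contains $\Gamma_\pm$.

\subsection{Geometry near the ideal boundary}
If $\bar H$ and $\bar\nu$ denote the Euclidean mean curvature and unit normal, minimality gives $y|\bar H|=n|\bar\nu\cdot\partial_y|$. So $\Gamma_\pm$ meet $\{y=0\}$ orthogonally. Given $p_\infty\in M$, choose Euclidean coordinates $x=(x',x_n)$ with $p_\infty=0$ and $T_{p_\infty}M=\{x_n=0\}$. Since $U_-\subset U_+$, we can orient the $x_n$-axis so that, in a small box around $p_\infty$,
\begin{equation}\label{chart}
U_\pm=\{x_n<v_\pm(x',y)\},\qquad\text{with } v_-=v_+\text{ and }\partial_yv_\pm=0\text{ on }\{y=0\}.
\end{equation}
Here $v_\pm$ are $C^{k,\alpha}$ up to $\{y=0\}$. In particular $0\leq v_+-v_-\leq Cy^2$.

\begin{lem}\label{flat}
The set $\Omega$ accumulates at $\partial_\infty\HH$ only along $M$. Suppose that $p_i=(x_i,y_i)\in\Omega$ converge to $p_\infty\in M$, and let $\Phi_i$ be the isometry $(x,y)\mapsto y_i^{-1}(x-x_i,y)$. Then $\Phi_i(U_-)$ and $\Phi_i(U_+)$ converge smoothly on compact sets to the same side of the totally geodesic hyperplane $\Pi=T_{p_\infty}M\times(0,\infty)$.
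\end{lem}

\begin{proof}
A small half-ball around a point of $\partial_\infty\HH\setminus M$ misses $\Gamma_\pm$, so it is either contained in $\Omega$ or disjoint from it. Which case occurs is locally constant on $\partial_\infty\HH\setminus M$. By \eqref{chart} the second case occurs near $M$, and hence on every component.

In the chart \eqref{chart} we have $Dv_\pm(0)=0$ and $v_+-v_-=O(y^2)$. So $\Phi_i(\Gamma_\pm)$ are graphs over $\Pi$ of functions tending to $0$ in $C^2_{loc}$. By interior estimates for minimal graphs, the convergence is smooth.
\end{proof}

It follows that $\Gamma_\pm$ have bounded geometry and tubular neighborhoods of uniform width, that $|A|\to0$ at infinity on $\Gamma_\pm$, and that
\begin{equation}\label{thin}
d_\pm(p)\to0\qquad\text{as }p\to\infty\text{ in }\Omega .
\end{equation}

\subsection{The Allen--Cahn equation}
Let $W(s)=\frac12(1-s^2)^2$. For $\eps\in(0,1)$ put
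\[
e_\eps(u)=\frac\eps2|\nabla u|^2+\frac1\eps W(u),\qquad \N u=-\eps^2\Delta u+W'(u).
\]
A \emph{solution} is a smooth function with $\N u=0$. Its \emph{index} on a ball is the number of negative Dirichlet eigenvalues of $-\eps^2\Delta+W''(u)$, counted with multiplicity. We also set
\[
\Psi(s)=\int_{-1}^s\sqrt{2W},\qquad \sigma=\Psi(1),\qquad \beta=1/\sqrt3 .
\]
Then $|\nabla\Psi(u)|\leq e_\eps(u)$, as in Modica--Mortola \cite{MM77}. The function $W'$ is increasing on $(-\infty,-\beta]$ and on $[\beta,\infty)$, and $\beta<\tanh1$.

\begin{thm}[\cite{HT00, TW12, Gua18}]\label{AC}
Let $u_j$ be solutions with parameters $\eps_j\to0$, defined on balls that exhaust $\HH$. Suppose that $|u_j|\leq2$, that each $u_j$ has index at most one, and that the integrals of $e_{\eps_j}(u_j)$ over each compact set are bounded. Then, along a subsequence:
\begin{enumerate}
\item the measures $\sigma^{-1}e_{\eps_j}(u_j)\,d\mathrm{vol}$ converge to the weight $\|V\|$ of a stationary integral $n$-varifold $V$;
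\item on each component of $\HH\setminus\spt\|V\|$, the functions $u_j$ converge locally uniformly to $1$ or to $-1$;
\item $\spt\|V\|$ is a smooth embedded minimal hypersurface outside a closed set of Hausdorff dimension at most $n-7$, which is empty if $n\leq6$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are due to Hutchinson--Tonegawa \cite[Theorem 1]{HT00}. Part (3) is due to Tonegawa--Wickramasekera \cite{TW12} for stable solutions and to Guaraco \cite[Theorem A]{Gua18} for bounded index. The passage to Riemannian metrics is explained in \cite[Appendix B]{Gua18}, and a version on open subsets of a manifold is \cite[Theorem A]{Hie18}. One applies these results on each ball and takes a diagonal subsequence.

\begin{thm}[Allard \cite{All72}; see also \cite{Sim83}]\label{Allard}
Suppose the weights of stationary integral $n$-varifolds $V_i$ in $\HH$ converge to the area measure of a totally geodesic hyperplane $\Pi$. Then on each compact set, for large $i$, the varifold $V_i$ is a smooth graph of multiplicity one over $\Pi$, and these graphs converge smoothly to $\Pi$.
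\end{thm}

\section{Barriers}\label{sec:barriers}
Strict stability is used only in the next lemma.

\begin{lem}\label{geom}
There are constants $t_0,C_0>0$ and open sets $U^t_\pm$, $|t|\leq t_0$, with $U^0_\pm=U_\pm$, whose boundaries are smooth and have bounded geometry and tubular neighborhoods of uniform width. For $0<t\leq t_0$, the mean curvature of $\partial U_\pm^t$ is at least $t/2$, that of $\partial U_\pm^{-t}$ is at most $-t/2$, and
\begin{equation}\label{nested}
\{d_\pm>C_0t\}\subset U_\pm^{-t}\subset\{d_\pm>t\},\qquad
\{d_\pm>-t\}\subset U_\pm^{t}\subset\{d_\pm>-C_0t\}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Gamma$ be $\Gamma_-$ or $\Gamma_+$. Since $|A|\to0$ at infinity, $-L:H^1(\Gamma)\to H^{-1}(\Gamma)$ is a compact perturbation of the isomorphism $-\Delta_\Gamma+n$. It is injective by strict stability, and hence bijective. Choose $\chi\in C^\infty_c(\Gamma)$ with $\chi\geq\max\{0,|A|^2-1\}$ and solve $-L\psi=\chi$. The function $\psi_-=\min\{\psi,0\}$ satisfies $Q(\psi_-)=\int\chi\psi_-\leq0$, so $\psi\geq0$. Since $\psi\in L^2$, interior estimates show that $\psi$ and each of its derivatives are bounded. Thus $\phi=1+\psi$ satisfies
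\[
1\leq\phi\leq C_0,\qquad L\phi=|A|^2-n-\chi\leq-1 .
\]
Let $U^t_\pm$ be obtained from $U_\pm$ by moving its boundary a signed distance $t\phi$ along the outward normal geodesics. The new boundary has mean curvature $-tL\phi+O(t^2)$, uniformly on $\Gamma$. All the assertions follow when $t_0$ is small.
\end{proof}

We now turn these sets into functions. For $G=U^t_\pm$, fix $\rho=\rho(G)>0$ so that $d_G$ is smooth with bounded derivatives on $\{|d_G|<3\rho\}$. If $t\neq0$, we also require $-t^{-1}\Delta d_G\geq\frac14$ there. Take a smooth function $\eta$ with $0\leq\eta'\leq1$, $\eta(s)=s$ for $|s|\leq\rho$, and $\eta'(s)=0$ for $|s|\geq2\rho$. Define
\[
\hat d_G=\eta(d_G),\qquad q[G]=\tanh(\hat d_G/\eps).
\]
Both functions are smooth on $\HH$. For fixed $G$, the quantity $1-q[G]^2$ is exponentially small in $1/\eps$ on $\{|d_G|\geq\rho\}$, and
\begin{equation}\label{profile}
q[G]=\tanh(d_G/\eps)+o(\eps^2)\qquad\text{uniformly on $\HH$ as }\eps\to0 .
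\end{equation}
The truncation of $d_G(p)$ to $[-1,1]$ depends only on $G\cap B_1(p)$ and increases with this set. So for two such sets $G$ and $G'$ we have, uniformly in $p$,
\begin{equation}\label{order}
G\cap B_1(p)\subset G'\quad\Longrightarrow\quad q[G](p)\leq q[G'](p)+o(\eps^2).
\end{equation}

\begin{lem}\label{super}
Fix $0<t\leq t_0$. For small $\eps$ we have $\N(q[U^t_\pm]+\eps^2)>0$ and $\N(q[U^{-t}_\pm]-\eps^2)<0$.
\end{lem}

\begin{proof}
Let $G=U^t_\pm$ and $q=q[G]$. Since $\tanh''=W'(\tanh)$,
\[
\N q=-\eps(1-q^2)\Delta\hat d_G+W'(q)\big(1-|\nabla\hat d_G|^2\big)\geq\tfrac t4\eps(1-q^2)-o(\eps^2).
\]
Indeed, the inequality holds with no error where $|d_G|\leq\rho$, and every term is exponentially small elsewhere. As $W''(q)=4-6(1-q^2)$,
\[
\N(q+\eps^2)=\N q+\eps^2W''(q)+O(\eps^4)\geq\big(\tfrac t4\eps-6\eps^2\big)(1-q^2)+4\eps^2-o(\eps^2)>0 .
\]
The other inequality follows by reversing the signs.
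\end{proof}

\section{Min-Max Theory on a Ball}\label{sec:minmax}
In this section $\eps$ and a closed ball $B$ are fixed, and $E(u)=\int_Be_\eps(u)$. Let $a_\pm$, $b_\pm$ and $g$ be smooth functions on $B$ such that
\begin{equation}\label{hyp}
\begin{gathered}
\N a_\pm<0<\N b_\pm\ \text{ on }B,\qquad b_-<a_+\ \text{ at some point of }B,\\
\max\{a_-,a_+\}<g<\min\{b_-,b_+\}\ \text{ on }\partial B.
\end{gathered}
\end{equation}
Let $X$ be the space of Lipschitz functions $u$ with $a_-\leq u\leq b_+$ on $B$ and $u=g$ on $\partial B$, with the topology of uniform convergence. The sets
\[
X_-=\{u\in X:u<b_-\text{ on }B\},\qquad X_+=\{u\in X:u>a_+\text{ on }B\}
\]
are open in $X$ and disjoint.

\begin{prop}\label{three}
Let $\gamma$ be a continuous path in $X$ from $X_-$ to $X_+$. Then there is a solution $u\in X$ of index at most one with $E(u)\leq\sup_sE(\gamma_s)$, and there are points $p^\pm\in B$ with
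\begin{equation}\label{points}
u(p^-)>-\beta,\quad b_-(p^-)<\beta,\qquad\qquad u(p^+)<\beta,\quad a_+(p^+)>-\beta .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a monotone iteration.} Choose $K>0$ with $|W''|\leq K$ on an interval containing the values of $a_\pm$ and $b_\pm$. For $u\in X$, let $Tu$ solve
\[
(-\eps^2\Delta+K)Tu=Ku-W'(u)\ \text{ in }B,\qquad Tu=g\ \text{ on }\partial B .
\]
The function $s\mapsto Ks-W'(s)$ is nondecreasing on this interval, so $T$ preserves order by the maximum principle. If $u\leq b$, where $b$ is $b_-$ or $b_+$, then $(-\eps^2\Delta+K)(b-Tu)\geq\N b>0$, and so $Tu<b$ on $B$. Likewise $u\geq a_\pm$ implies $Tu>a_\pm$. Hence $T$ maps each of $X$, $X_-$ and $X_+$ into itself. Its fixed points are the solutions in $X$, and they satisfy $a_-<u<b_+$.

By linear elliptic estimates, $T$ is continuous and $T(X)$ is precompact in $C^1(B)$. Testing the equation for $v=Tu$ with $u-v$ gives
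\begin{equation}\label{descent}
\begin{aligned}
\eps\big(E(u)-E(v)\big)&=\int_B\frac{\eps^2}2|\nabla(u-v)|^2+K(u-v)^2-\big[W(v)-W(u)-W'(u)(v-u)\big]\\
&\geq\frac K2\int_B(u-v)^2 .
\end{aligned}
\end{equation}

\emph{Step 2: connectedness.} Let $\mathcal S$ be the set of solutions in $X\setminus(X_-\cup X_+)$. We claim:
\begin{itemize}
\item[$(*)$] Let $c:[0,1]\to X$ be continuous, with $T^mc_0\notin X_+$ and $T^mc_1\notin X_-$ for all $m\geq0$. Then $E(u)\leq E(c_s)$ for some $u\in\mathcal S$ and some $s$.
\end{itemize}
The sets $I_\pm=\{s:T^mc_s\in X_\pm\text{ for some }m\}$ are open and disjoint, with $0\notin I_+$ and $1\notin I_-$. Since $[0,1]$ is connected, some $s$ lies in neither of them. A subsequence of $T^mc_s$ converges in $C^1$ to some $u\in X\setminus(X_-\cup X_+)$. By \eqref{descent}, $E(u)\leq E(c_s)$ and $T^{m+1}c_s-T^mc_s\to0$ in $L^2$. So $Tu=u$, which proves $(*)$.

\emph{Step 3: the index.} Applying $(*)$ to $\gamma$ shows that $\mathcal S$ is nonempty. It is compact in $C^1$, so it has an element $u$ of least energy, and $E(u)\leq\sup_sE(\gamma_s)$. Suppose $u$ has index at least two. Let $f_1\geq0$ and $f_2$ be the first two Dirichlet eigenfunctions of $-\eps^2\Delta+W''(u)$, and consider
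\[
c_s=u+\lambda\big(-\cos(\pi s)f_1+\sin(\pi s)f_2\big).
\]
For small $\lambda>0$ this path lies in $X$, and $E(c_s)<E(u)$ for all $s$. Since $c_0\leq u\leq c_1$, we have $T^mc_0\leq u\leq T^mc_1$. As $u\notin X_\pm$, it follows that $T^mc_0\notin X_+$ and $T^mc_1\notin X_-$. Now $(*)$ gives an element of $\mathcal S$ with less energy than $u$, a contradiction.

\emph{Step 4: the points.} Since $u\notin X_-$, the function $u-b_-$ has a nonnegative maximum, necessarily at an interior point $p^-$. At this point
\[
0<\N b_--\N u=\eps^2\Delta(u-b_-)+W'(b_-)-W'(u)\leq W'(b_-)-W'(u).
\]
So the interval $[b_-(p^-),u(p^-)]$ lies neither in $(-\infty,-\beta]$ nor in $[\beta,\infty)$. This is the first half of \eqref{points}. For the second half, take a maximum point $p^+$ of $a_+-u$ and argue in the same way.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
Since $\Gamma_-\neq\Gamma_+$, there is a point $o\in U_+\setminus\cl(U_-)$. Write $r=\dist(o,\cdot)$ and $B_s=\{r\leq s\}$. Fix $\tau\in(0,t_0]$ with $C_0\tau<\dist(o,\Gamma_-\cup\Gamma_+)$. By \eqref{thin}, we can fix $R>1$ with
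\begin{equation}\label{R}
|d_-|<\tau/2\quad\text{and}\quad|d_+|<\tau/2\qquad\text{on }\Omega\setminus B_{R-1}.
\end{equation}

Let $Z=\nabla\hat d_{U_-}$. This vector field extends the inward unit normal of $\Gamma_-$, it satisfies $|Z|\leq1$, and its divergence is bounded. Let $p\in\Omega$ be far from $o$, and let $s=\dist(p,\Gamma_-)$. Then $s<\rho(U_-)$, and the principal curvatures $\kappa_i$ of $\Gamma_-$ at the point nearest to $p$ satisfy $|\kappa_i|<1$. Hence
\[
-\Div Z(p)=\sum_{i=1}^n\frac{\kappa_i+\tanh s}{1+\kappa_i\tanh s}\geq\sum_{i=1}^n\kappa_i=0 .
\]
Thus $\Div Z\leq0$ on $\Omega$ outside a compact set, and
\begin{equation}\label{div}
\int_\Omega(\Div Z)^+<\infty .
\end{equation}
We define the \emph{excess} of a function $u$ by
\[
\xi_\eps(u)=e_\eps(u)-\langle Z,\nabla\Psi(u)\rangle\geq0 .
\]

\begin{prop}\label{approx}
For the integers $j>R+2$ there are $\eps_j\to0$ and solutions $u_j$ on $B_j$ with parameter $\eps_j$, of index at most one and with $|u_j|\leq2$, such that:
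\begin{enumerate}
\item $u_j\to1$ in $U_-$ and $u_j\to-1$ in $\HH\setminus\cl(U_+)$, locally uniformly;
\item $\sup_j\int_{B_j}\xi_{\eps_j}(u_j)<\infty$;
\item along a subsequence, there are points $p_j^\pm\to p^\pm_*\in\HH$ with $u_j(p_j^-)>-\beta$, $u_j(p_j^+)<\beta$, $p_*^-\notin\cl(U_-)$ and $p_*^+\in U_+$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $j$. Choose $0<\delta<\min\{t_0,1/j\}$ so small that the set
\[
\Omega'=\{p\in B_j:0<\dist(p,\Omega)\leq C_0\delta\}
\]
has volume at most $1$. Put $g_\pm=q[U_\pm]$ and
\[
a_-=q[U_-^{-\delta}]-\eps^2,\qquad b_-=q[U_-^{\tau}]+\eps^2,\qquad a_+=q[U_+^{-\tau}]-\eps^2,\qquad b_+=q[U_+^{\delta}]+\eps^2 .
\]
By \eqref{nested} and \eqref{R}, $U_+^{-\tau}\setminus B_{R-1}\subset U_-$. By the choice of $\tau$, $o\in U_+^{-\tau}\setminus\cl(U_-^\tau)$. So for small $\eps$, \eqref{profile} and \eqref{order} give
\begin{equation}\label{ineq}
a_\pm<g_\pm<b_\pm,\qquad g_-<b_+,\qquad a_+<g_-\text{ outside }B_R,\qquad b_-(o)<a_+(o).
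\end{equation}
Together with Lemma \ref{super}, this verifies \eqref{hyp} for $B=B_j$ and $g=g_-$.

Consider the path
\[
\gamma_s=\max\Big\{g_-,\ \min\Big\{g_+,\frac{s-r}\eps\Big\}\Big\},\qquad -1\leq s\leq R+1 .
\]
We have $g_-\leq\gamma_s\leq\max\{g_-,g_+\}$, and $\gamma_s=g_-$ outside $B_{R+2}$. Moreover $\gamma_{-1}=g_-$, and $\gamma_{R+1}\geq g_+$ on $B_R$. By \eqref{ineq}, $\gamma$ is a path in $X$ from $X_-$ to $X_+$. Almost everywhere,
\[
e_\eps(\gamma_s)\leq e_\eps(g_-)+e_\eps(g_+)\mathbf 1_{B_{R+2}}+\eps^{-1}\mathbf 1_{\{|r-s|\leq\eps\}},
\]
and $e_\eps(g_+)\leq\eps^{-1}\cosh^{-4}(\hat d_{U_+}/\eps)$. By the coarea formula, the last two terms have total integral at most a constant $C_1$ independent of $j$, $\delta$, $\eps$ and $s$. So Proposition \ref{three} gives a solution $u\in X$ of index at most one, and points $p^\pm$, with
\[
E(u)\leq E(g_-)+C_1 .
\]
Note that $|u|\leq1+\eps^2$. Since $u=g_-$ on $\partial B_j$, integration by parts yields
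\begin{equation}\label{parts}
\int_{B_j}\xi_\eps(u)=E(u)-E(g_-)+\int_{B_j}\xi_\eps(g_-)+\int_{B_j}\big(\Psi(u)-\Psi(g_-)\big)\Div Z .
\end{equation}

Let $\eps\to0$ with $j$ and $\delta$ fixed. Then $\xi_\eps(g_-)=\frac1{2\eps}(1-g_-^2)^2(1-|Z|^2)$ tends to $0$ uniformly. At each point outside $\Omega\cup\Omega'$, the bounds $a_-\leq u\leq b_+$ and \eqref{nested} force $u-g_-\to0$. At each point of $\Omega\setminus\Gamma_-$ we have $\Psi(g_-)\to0$. Everywhere, $-o(1)\leq\Psi(u)\leq\sigma+o(1)$. By \eqref{parts} and Fatou's lemma,
\[
\limsup_{\eps\to0}\int_{B_j}\xi_\eps(u)\leq C_1+\sigma\int_\Omega(\Div Z)^++\sigma\sup|\Div Z|=:C_2 .
\]
The constant $C_2$ is finite by \eqref{div}, and it does not depend on $j$. Now fix $\eps=\eps_j<1/j$ so small that the construction above applies, that $\int_{B_j}\xi_\eps(u)\leq C_2+1$, and that the errors in \eqref{profile} are below $\eps^2$ for the sets in use. Call the resulting solution $u_j$ and the points $p_j^\pm$. Then (2) holds, and (1) follows from $a_-\leq u_j\leq b_+$ and \eqref{nested}, because $\delta<1/j$.

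By \eqref{points}, $b_+(p_j^-)>-\beta$ and $b_-(p_j^-)<\beta$. Since $\beta<\tanh1$, for large $j$ the point $p_j^-$ is within distance $\eps_j$ of both $U_+^\delta$ and $\HH\setminus U_-^\tau$. So
\[
d_+(p_j^-)\geq-C_0/j-\eps_j,\qquad d_-(p_j^-)\leq-\tau+\eps_j .
\]
Hence $p_j^-$ is at distance $o(1)$ from a point of $\Omega$ where $d_-<-\tau/2$, and such points lie in $B_{R-1}$ by \eqref{R}. So a subsequence converges to a point $p^-_*$ with $d_-(p^-_*)\leq-\tau$. In the same way $d_-(p_j^+)\leq C_0/j+\eps_j$ and $d_+(p_j^+)\geq\tau-\eps_j$, and a further subsequence converges to a point $p^+_*$ with $d_+(p^+_*)\geq\tau$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the limit.} Let $u_j$ be as in Proposition \ref{approx}. For $\zeta\in C^1_c(\HH)$ and large $j$,
\begin{equation}\label{local}
\int\zeta\,e_{\eps_j}(u_j)=\int\zeta\,\xi_{\eps_j}(u_j)-\int\Psi(u_j)\Div(\zeta Z).
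\end{equation}
So the energies are locally bounded, and Theorem \ref{AC} applies. Let $\Gamma_0=\spt\|V\|$, and let $U_0$ be the union of the components of $\HH\setminus\Gamma_0$ on which $u_j\to1$.

Suppose $\zeta$ is supported in $U_-$. Then $u_j\to1$ uniformly on $\spt\zeta$, and $W'(s)(s-1)\geq W(s)$ for $s$ near $1$. Testing the equation with $\zeta^2(u_j-1)$ therefore gives $\int\zeta^2e_{\eps_j}(u_j)\leq2\eps_j\int|\nabla\zeta|^2$ for large $j$. The same argument with $u_j+1$ applies outside $\cl(U_+)$. Hence
\[
\Gamma_0\subset\Omega,\qquad U_-\subset U_0\subset U_+ .
\]
Along a subsequence, $\sigma^{-1}\xi_{\eps_j}(u_j)\,d\mathrm{vol}$ converges to a \emph{finite} measure $\mu$. Also $\Psi(u_j)\to\sigma\mathbf 1_{U_0}$ almost everywhere. Passing to the limit in \eqref{local} and using the divergence theorem on $U_-$, we get
\begin{equation}\label{limit}
\int\zeta\,d\|V\|=\int_{\Gamma_-}\zeta+\int\zeta\,d\mu-\int_{U_0\setminus U_-}\Div(\zeta Z).
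\end{equation}

\emph{Step 2: behavior at infinity.} Let $p_i$, $\Phi_i$ and $\Pi$ be as in Lemma \ref{flat}, and apply \eqref{limit} to $\zeta\circ\Phi_i$ for a fixed $\zeta$. The first term on the right tends to $\int_\Pi\zeta$. The second tends to $0$ because $\mu$ is finite. The third tends to $0$ because its integrand is bounded and the volume of $\Phi_i(\Omega)\cap\spt\zeta$ tends to $0$. By Theorem \ref{Allard},
\begin{equation}\label{blowup}
(\Phi_i)_\#V\to\Pi\quad\text{smoothly on compact sets, with multiplicity one.}
\end{equation}
This holds for every sequence in $\Omega$ that converges to a point of $M$. In particular, the singular set of $\Gamma_0$ is compact.

Consider a chart \eqref{chart}. We claim that, after shrinking it, each segment
\[
\{(x',t,y):v_-(x',y)\leq t\leq v_+(x',y)\}
\]
contains exactly one point of $\Gamma_0$, and that $\Gamma_0$ is transverse to the $x_n$-direction there. Otherwise, choose points $p_i$ with $y_i\to0$ on segments where this fails, converging to a point of $M$. The images of these segments under $\Phi_i$ shrink to $(0,1)$ along a fixed line transverse to $\Pi$. By \eqref{blowup}, for large $i$ this line meets $\Phi_i(\Gamma_0)$ exactly once near $(0,1)$, and transversally. The intersection lies on the image of the segment because $\Gamma_0\subset\Omega$. This contradiction proves the claim.

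So in the chart $\Gamma_0$ is a smooth graph $x_n=v_0(x',y)$ with $v_-\leq v_0\leq v_+$, and $U_0=\{x_n<v_0\}$. By \eqref{blowup} again, $Dv_0-Dv_-\to0$ as $y\to0$. Thus $v_0$ is $C^1$ up to $\{y=0\}$. By Proposition \ref{bdry}, it is $C^{k,\alpha}$. Hence $\Gamma_0$ is $C^{k,\alpha}$-asymptotic to $M$.

\emph{Step 3: the ordering.} Every component $S$ of the regular part of $\Gamma_0$ is unbounded. To see this, note that the singular set has $\mathcal H^{n-1}$-measure zero, and that small balls satisfy $\|V\|(B_s(p))\leq Cs^n$, locally uniformly in $p$, by the monotonicity formula. So there are cutoffs $0\leq\zeta_l\leq1$, vanishing near the singular set, with $\zeta_l\to1$ on $S$ and $\int_S|\nabla\zeta_l|\to0$. If $S$ were bounded, minimality would give the contradiction
\[
0=\int_S\Div_S(\zeta_l\nabla\cosh r)\longrightarrow n\int_S\cosh r>0 .
\]
The multiplicity of $V$, and the number of sides of $S$ occupied by $U_0$, are locally constant on $S$. By Step 2 both equal one near infinity, and hence on all of $S$. Regular points are dense in $\Gamma_0$, so $\Gamma_0=\partial U_0$ and $\Gamma_-\preceq\Gamma_0\preceq\Gamma_+$.

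\emph{Step 4: the hypersurface is new.} Suppose $\Gamma_0=\Gamma_-$. By Step 3, $\mathbf 1_{U_0}-\mathbf 1_{U_-}$ vanishes near $\Gamma_-$ and is locally constant elsewhere, so $U_0=U_-$. Then $u_j\to-1$ uniformly near $p^-_*$, which contradicts $u_j(p_j^-)>-\beta$. Similarly, $\Gamma_0=\Gamma_+$ would give $U_0=U_+$ and $u_j\to1$ uniformly near $p^+_*$, which contradicts $u_j(p_j^+)<\beta$.
\end{proof}

\appendix
\section{Regularity at the ideal boundary}\label{app}
Here all derivatives are Euclidean, the variables are $(x',y)\in\R^{n-1}\times[0,\infty)$, and the index $n$ refers to $y$. Functions are defined on a half-ball around the origin, which we shrink freely, and H\"older regularity is meant up to $\{y=0\}$. We use the elliptic theory of \cite[Chapters 6 and 9]{GT83}. A graph $x_n=v(x',y)$ is minimal if and only if
\begin{equation}\label{mse}
a^{ij}(Dv)v_{ij}-\frac ny v_y=0,\qquad a^{ij}(p)=\delta^{ij}-\frac{p_ip_j}{1+|p|^2}.
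\end{equation}

\begin{prop}\label{bdry}
Let $k\geq3$. Suppose that $v\in C^{k,\alpha}$ and $v_0\in C^1$ are smooth solutions of \eqref{mse} in $\{y>0\}$, with $v_0=v$ and $\partial_yv_0=\partial_yv=0$ on $\{y=0\}$. Then $v_0\in C^{k,\alpha}$.
\end{prop}

We follow the scheme of \cite{Lin89, HJ23}: barriers, then tangential derivatives, then an ordinary differential equation in $y$. We apply it to $(v_0-v)/y^{n+1}$, for which no logarithms arise. The linear step uses the classical device of reading a Bessel operator as a radial Laplacian.

\begin{lem}\label{linear}
Let $\mathcal P=P^{ij}\partial_{ij}+\frac{n+2}y\partial_y$, where $(P^{ij})$ is symmetric, positive definite and continuous up to $\{y=0\}$. Assume $P^{nn}\equiv1$, and $P^{in}=0$ on $\{y=0\}$ for $i<n$. Let $h$ be bounded and smooth in $\{y>0\}$.
\begin{enumerate}
\item If $\mathcal Ph=c^ih_i+f$ with $c^i$ and $f$ bounded, then $h\in C^{1,\alpha}$.
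\item If $\mathcal Ph=f$ with $P^{ij},f\in C^{m,\alpha}$ and $m\geq0$, then $h\in C^{m+2,\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\tilde h(x',Y)=h(x',|Y|)$ for $Y\in\R^{n+3}$. Then $\mathcal P$ becomes the uniformly elliptic operator
\[
\sum_{i,j<n}P^{ij}\partial_{ij}+2\sum_{i<n}P^{in}\frac{Y}{|Y|}\cdot D_Y\partial_i+\Delta_Y .
\]
Since $P^{in}$ vanishes on $\{Y=0\}$, its coefficients are continuous, and they are $C^{0,\alpha}$ if the $P^{ij}$ are. By scaled interior estimates, $|Y|^2|D\tilde h|^2+|Y|^4|D^2\tilde h|^2$ has bounded averages on the balls of radius $|Y_0|/4$ around points $(x_0',Y_0)$. Since $n+3\geq5$, the function $|Y|^{-4}$ is locally integrable and $\{Y=0\}$ is removable for Sobolev functions. So $\tilde h$ is a $W^{2,2}$ solution across $\{Y=0\}$. The $L^p$ theory now gives (1), and the Schauder theory gives (2) for $m=0$.

Let $m\geq1$ and assume (2) for $m-1$. Then $h\in C^{m+1,\alpha}$. For $l<n$ we have $\mathcal Ph_l=f_l-(\partial_lP^{ij})h_{ij}\in C^{m-1,\alpha}$, so $h_l\in C^{m+1,\alpha}$. Hence $\hat f=h_{yy}+\frac{n+2}yh_y$ belongs to $C^{m,\alpha}$. Integrating in $y$ gives
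\[
\frac{h_y}y=\int_0^1t^{n+2}\hat f(x',ty)\,dt\in C^{m,\alpha}.
\]
So $h_{yy}\in C^{m,\alpha}$ as well, and $h\in C^{m+2,\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bdry}]
Write $a^{ij}$ for $a^{ij}(Dv_0)$. The difference $w=v_0-v$ satisfies
\begin{equation}\label{diff}
\mathcal Lw:=a^{ij}w_{ij}+b^lw_l-\frac nyw_y=0,\qquad b^l=v_{ij}\int_0^1\frac{\partial a^{ij}}{\partial p_l}(Dv+tDw)\,dt ,
\end{equation}
and the $b^l$ are bounded. Fix $x_0'$, and let $s=y+|x'-x_0'|^2$ and $F(s)=s^{n+1}-s^{n+3/2}$. We have $y\leq s$ and $a^{ij}s_is_j\leq|Ds|^2\leq1+4s$. So for $s$ below a small constant $s_0$ independent of $x_0'$, the functions $F$, $F'$ and $F''$ are positive and
\[
\mathcal L\big(F(s)\big)\leq(1+4s)F''+\Big(C-\frac ns\Big)F'=-\frac{2n+3}4s^{n-1/2}+O(s^n)<0 .
\]
The maximum principle on $\{y>0,\ s<s_0\}$ gives $|w|\leq CF(s)$. Taking $x'=x_0'$ we get $|w|\leq Cy^{n+1}$, and then scaled interior estimates give $|Dw|\leq Cy^n$. Thus $h=w/y^{n+1}$ and $yDh$ are bounded. In terms of $h$, equation \eqref{diff} reads
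\begin{equation}\label{h}
a^{ij}h_{ij}+\Big(b^i+\frac{2(n+1)a^{in}-n\delta^{in}}y\Big)h_i+(n+1)\Big(\frac{n(a^{nn}-1)}{y^2}+\frac{b^n}y\Big)h=0 .
\end{equation}

Call a function \emph{admissible} if it is a smooth function of $y$, $h$, $yDh$ and of the $C^{k-3,\alpha}$ functions $Dv$, $D^2v$, $v_y/y$ and $D_{x'}v_y/y$. For example, $Dw$ and $w_y/y$ are admissible. Now $a^{in}(p)-\delta^{in}$ is divisible by $p_n$, and $a^{nn}(p)-1$ is divisible by $p_n^2$. Also $\partial a^{ij}/\partial p_n$ is divisible by $p_n$ unless exactly one of $i,j$ equals $n$, and in that case $v_{ij}/y$ is admissible. Hence $(a^{in}-\delta^{in})/y$, $(a^{nn}-1)/y^2$ and $b^n/y$ are admissible. After division by $a^{nn}$, equation \eqref{h} becomes
\[
\mathcal Ph=c^ih_i+ch,
\]
where $\mathcal P$ is as in Lemma \ref{linear} and $P^{ij}$, $c^i$, $c$ are admissible.

Admissible functions are bounded, so $h\in C^{1,\alpha}$ by Lemma \ref{linear}(1). If $h\in C^{m+1,\alpha}$ with $0\leq m\leq k-3$, then admissible functions are $C^{m,\alpha}$, and $h\in C^{m+2,\alpha}$ by Lemma \ref{linear}(2). Therefore $h\in C^{k-1,\alpha}$. It follows that $a^{ij}$, $b^l$, $Dw$ and $w_y/y$ are $C^{k-2,\alpha}$. By \eqref{diff}, $a^{ij}w_{ij}\in C^{k-2,\alpha}$, and $w=0$ on $\{y=0\}$. The boundary Schauder theory gives $w\in C^{k,\alpha}$.
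\end{proof}

\end{document}
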